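\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\A{{\cal A}}
\def\B{{\cal B}}
\def\He{{\cal H}}
\def\C{\mathbb{C}}
\def\Id{{\rm Id}}
\def\tr{{\rm tr}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\centerline{{\Large\bf Dunkl systems beyond reflection groups}}

\vspace{.4in}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{{\bf Abstract}}

\vspace{.2in}
\small
\hskip 10mm\parbox{5.0in}{Does every Dunkl system of rank at least three live on a restriction of
a complex reflection arrangement? The answer is no. The Hesse arrangement, together with one or
with three of its harmonic polars, carries a one-parameter family of Dunkl systems, and hence of
polyhedral K\"ahler metrics on $\mathbb{CP}^2$, and neither arrangement has the intersection
lattice of such a restriction. For the non-real reflection groups, in every rank, all the Dunkl
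systems obtained by adding hyperplanes of small weight are classified. These two families are the
only new ones. A limit of the second family is an oriented $\vee$-system with an identity whose
arrangement is not free.}
\normalsize

\bigskip

\section{Introduction}

Dunkl systems were introduced by Couwenberg, Heckman and Looijenga [CHL]. They are the Hermitian
counterparts of $\vee$-systems, they define the polyhedral K\"ahler metrics of Panov [P1], and
they are the cases of equality in the Miyaoka--Yau inequality for weighted arrangements [BP1,BP2].
Their classification is open. The standard examples are the mirrors of a complex reflection group
and their restrictions to intersections of mirrors. The weights on these may sometimes be varied,
as in the Lauricella systems.

One is led to ask whether, in rank at least three, any other irreducible arrangement occurs. For
equal weights the corresponding question is due to Hirzebruch [Hi], and arose from the ball
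quotients of [BHH]. For real arrangements of at most 27 lines nothing else occurs [BPV], and all
17 known real line arrangements are restrictions, a list which is expected to be complete [P2].
For complex arrangements with arbitrary positive weights the question does not seem to have been
printed as a formal conjecture, but no other example appears to have been known. Here it is
answered: there are further arrangements, with 13 and with 15 lines. Their weights are unequal, so
Hirzebruch's original question is not affected.

Section 2 fixes the definitions and recalls the equations satisfied by the weights. The two
families are constructed in section 3, and section 4 explains their position inside the extended
Hesse arrangement. In section 5 natural hyperplanes are used to show that no other non-real
reflection group gives rise to anything similar. Section 6 contains the non-free example.

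\section{Dunkl systems and their weights}

Let $V$ be an $n$-dimensional complex vector space with a positive definite Hermitian form
$\langle\,,\rangle$, linear in the first argument. To a vector $\alpha$ one attaches an operator
and a weight,
\[
A_\alpha x=\langle x,\alpha\rangle\,\alpha\,,\qquad a_\alpha=\tr A_\alpha=|\alpha|^2\,.
\]
Consider a finite set of non-zero, pairwise non-proportional vectors. Its arrangement is the set
of hyperplanes $\alpha^\perp$. A two-dimensional subspace $\Pi$ is called {\it double} if it
contains exactly two of the vectors, and {\it multiple} if it contains at least three. Put
\[
A_\Pi=\sum_{\alpha\in\Pi}A_\alpha\,,\qquad a_\Pi=\frac12\sum_{\alpha\in\Pi}a_\alpha\,.
\]

\noindent{\bf Definition} The set is a {\it Dunkl system} if
\begin{itemize}
\item[(D1)] $\sum_\alpha A_\alpha=\Id$;
\item[(D2)] the two vectors in any double plane are orthogonal;
\item[(D3)] for any multiple plane $\Pi$, the operator $A_\Pi$ is scalar on $\Pi$. The scalar is
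then $a_\Pi$.
\end{itemize}
An arrangement which is linearly equivalent to that of a Dunkl system is a {\it Dunkl
arrangement}, and the numbers $a_\alpha$ are {\it Dunkl weights} for it.

\medskip

If the sum in (D1) is a positive multiple of $\Id$, the vectors are understood to be rescaled by a
common factor. Conditions (D2) and (D3) say that $[A_\alpha,A_\Pi]=0$ whenever $\alpha\in\Pi$.
This is the condition for the connections $d-\kappa\sum A_\alpha\,d\log\langle x,\alpha\rangle$ to
be flat [CHL], and for the multiplication
\begin{equation}
u\circ v=\sum_\alpha\frac{\langle u,\alpha\rangle\langle v,\alpha\rangle}{\langle x,\alpha\rangle}
\,\alpha
\label{product}
\end{equation}
to be associative [AF].

\medskip

\noindent{\bf Example} Let $W$ be an irreducible complex reflection group. Choose a normal vector
to each mirror, with length depending only on the orbit of the mirror. By Schur's lemma, applied
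to $W$ and to its parabolic subgroups of rank two, this is a Dunkl system. Its weights will be
called {\it invariant}.

\medskip

\noindent{\bf Example} For $r\geq3$ and $0\leq k\leq n$, let $\A^k_n(r)$ consist of the
hyperplanes $x_i=\zeta x_j$ with $\zeta^r=1$, together with $x_1=0,\ldots,x_k=0$. Put $c_i=1+s$
for $i\leq k$ and $c_i=1$ for $i>k$, where $s>0$. The vectors
\begin{equation}
\sqrt{c_j}\,e_i-\zeta\sqrt{c_i}\,e_j\quad(i<j)\,,\qquad\sqrt{rs}\,e_i\quad(i\leq k)
\label{cyclotomic}
\end{equation}
form a Dunkl system of cyclotomic Lauricella type [CHL,AF] on this arrangement. The scalars are
$r(\sum c_i-1)$ on $V$, $r(c_i+c_j-1)$ on a coordinate plane, and $c_i+c_j+c_l$ on the remaining
multiple planes.

\medskip

Write $\sigma_\alpha$ for the number of multiple planes containing $\alpha$, and $\beta\sim\alpha$
if $\alpha$ and $\beta$ span a double plane. These data depend only on the intersection lattice,
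and so does the quadratic form
\[
q(a)=2\sum_{\Pi~{\rm multiple}}a_\Pi^2-\sum_\alpha(\sigma_\alpha-1)a_\alpha^2\,.
\]
The next lemma is known [P1,BP2,BPV]. The proof, which follows [BP2], is included because zero
weights will be needed.

\begin{lemma}\label{weights}
{\rm(i)} Dunkl weights satisfy, for every $\alpha$,
\begin{eqnarray}
\sum_{\Pi\ni\alpha~{\rm multiple}}(a_\Pi-a_\alpha)&=&1-a_\alpha\,,\label{first}\\
(\sigma_\alpha-1)a_\alpha+\sum_{\beta\sim\alpha}a_\beta&=&n-2\,.\label{second}
\end{eqnarray}
{\rm(ii)} For each hyperplane of an arrangement choose a normal vector, possibly zero, so that
{\rm(D1)} holds. Define the double and multiple planes by the normal lines of all the hyperplanes.
Then $q(a)\leq n$, with equality if and only if {\rm(D2)} and {\rm(D3)} hold.
\end{lemma}

\noindent{\bf Proof~} Applying (D1) to $\alpha$, and grouping the other vectors by the planes they
span with $\alpha$, gives (\ref{first}). The trace of (D1), grouped in the same way, is
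\[
n=a_\alpha+\sum_{\Pi\ni\alpha~{\rm multiple}}(2a_\Pi-a_\alpha)+\sum_{\beta\sim\alpha}a_\beta\,,
\]
and with (\ref{first}) this gives (\ref{second}). For (ii), take the trace of the square of (D1):
\[
n=\sum_{\Pi~{\rm multiple}}\tr A_\Pi^2-\sum_\alpha(\sigma_\alpha-1)a_\alpha^2
+\sum_\alpha\sum_{\beta\sim\alpha}|\langle\alpha,\beta\rangle|^2\,.
\]
The operator $A_\Pi$ is Hermitian, is supported on $\Pi$ and has trace $2a_\Pi$. So
$\tr A_\Pi^2\geq2a_\Pi^2$, with equality exactly when it is scalar on $\Pi$. $\square$

\medskip

In an irreducible Dunkl system in $\C^3$ one has $a_\alpha<1$ and $a_\Pi<1$. Indeed (D1) gives
these with $\leq$, and equality would make all the other vectors orthogonal to $\alpha$ or to
$\Pi$. These inequalities, with $\sum a_\alpha=3$ and $q(a)=3$, are Panov's conditions [P1] for
$\mathbb{CP}^2$ to carry a flat K\"ahler metric with cone angle $2\pi(1-a_\alpha)$ along each
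line. The complement of the lines of such a polyhedral K\"ahler metric is a $K(\pi,1)$ space [PP].

\section{Two families of Dunkl systems}

Let $\omega=e^{2\pi i/3}$ and $\mu_3=\{1,\omega,\omega^2\}$. The Hesse arrangement consists of the
twelve lines
\[
x=0\,,\quad y=0\,,\quad z=0\,,\quad \zeta x+\eta y+z=0\qquad(\zeta,\eta\in\mu_3)\,.
\]
These will be called {\it sides}. They form four triangles, and the sides of different triangles
meet at nine {\it flexes}, such as $(0:1:-1)$. The flexes are the points of an affine plane $F$
over $\mathbb{F}_3$, whose lines are the sides and whose parallel classes are the triangles.

The {\it harmonic polar} $M_j$ of a flex $j$ is its orthogonal complement. The nine polars are the
factors of $(x^3-y^3)(y^3-z^3)(z^3-x^3)$. The sides are the mirrors of the group $G_{25}$, the
polars are the mirrors of $G(3,3,3)$, and all 21 lines are the mirrors of $G_{26}$. The last group
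acts transitively on the flexes and on the sides. The intersection points of the 21 lines are
classical [AD,BHH]:

\begin{itemize}
\item[(H1)] each flex lies on four sides and on no polar;
\item[(H2)] in a triangle $\{\ell,\ell',\ell''\}$, the vertex $\ell'\cap\ell''$ lies on these two
sides and on the three polars $M_j$ with $j\in\ell$;
\item[(H3)] for $j\in\ell$, the point $\ell\cap M_j$ lies on no other line.
\end{itemize}
For $S\subset F$ let $\He(S)$ consist of the twelve sides and the polars $M_j$ with $j\in S$. Write
$\He_{13}$ for $\He(S)$ when $S$ is a point, and $\He_{15}$ when $S$ is a line of $F$.

\begin{theorem}\label{families}
Both $\He_{13}$ and $\He_{15}$ are irreducible Dunkl arrangements. For $\He_{13}$, with $S=\{j\}$,
and for each $1/3<b<1$, there is a Dunkl system with weights
\[
\frac{1+b}{2+6b}~~{\rm on~the~sides~missing~}j\,,\qquad
\frac{3b-1}{2+6b}~~{\rm on~the~sides~through~}j\,,\qquad
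\frac{2-2b}{2+6b}~~{\rm on~}M_j\,.
\]
For $\He_{15}$, with $S$ the set of flexes on $z=0$, and for each $1<b<2$, there is a Dunkl system
with weights
\[
\frac{3b}{6+6b}~~{\rm on~}x=0,~y=0\,,\qquad
\frac{6-3b}{6+6b}~~{\rm on~}z=0\,,
\]
\[
\frac{2+b}{6+6b}~~{\rm on~the~other~sides}\,,\qquad
\frac{2b-2}{6+6b}~~{\rm on~the~polars}\,.
\]
\end{theorem}

\noindent The parameter $b$ changes the Hermitian form as well as the weights. This device is
borrowed from the real $\vee$-systems $AB_4(t)$ and $G_3(t)$, for which see [FV1].

\medskip

\noindent{\bf Proof~} Two elementary remarks will be used. First, if $c\perp\gamma$ and $m\geq2$,
then
\begin{equation}
\sum_{\zeta^m=1}A_{c+\zeta\gamma}=mA_c+mA_\gamma\,.
\label{polygon}
\end{equation}
Second, suppose that some distinct planes are listed, each with at least three of the vectors in
it, and that any two vectors which are not listed together are orthogonal. Then the list gives all
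the multiple planes and all the vectors in them, and (D2) holds. For an unlisted vector in a listed
plane would be orthogonal to that plane, and an unlisted multiple plane would contain three
mutually orthogonal vectors.

\medskip

\noindent{\underline{The system on thirteen lines}}

\medskip

Let $e,f,g$ be an orthonormal basis, and let $U=e^\perp$. Define unit vectors in $U$ by
\[
\beta_0=f\,,\qquad \beta_k=\frac{i}{\sqrt3}\,f+\sqrt{\frac23}\;\omega^k g\quad(k=1,2,3)\,,
\]
and let $\delta_k\in U$ be a unit vector orthogonal to $\beta_k$. Direct calculation gives
\[
\langle\beta_l,\beta_k\rangle=\pm\frac{i}{\sqrt3}\quad(l\neq k)\,,\qquad
\sum_kA_{\beta_k}=\sum_kA_{\delta_k}=2\,\Id_U\,.
\]
The system is
\begin{equation}
\sqrt b\,e\pm\beta_k\,,\qquad\sqrt{3b-1}\;\delta_k\,,\qquad\sqrt{2-2b}\;e
\qquad(k=0,1,2,3)\,.
\label{thirteen}
\end{equation}
The sum of its operators is $8b+(2-2b)$ on $e$ and $4+2(3b-1)$ on $U$. So it is $(2+6b)\,\Id$.

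Fix $k$. For $l\neq k$ choose the sign $\epsilon_l$ so that
\[
\epsilon_l\beta_l=\frac{i}{\sqrt3}\,\beta_k+s_l\delta_k\,.
\]
Then $|s_l|^2=2/3$, and for $l\neq l'$ one has
$s_l\bar s_{l'}=-\frac13\pm\frac{i}{\sqrt3}=\frac23\omega^{\pm1}$. Hence the three numbers $s_l$
are the multiples of any one of them by $\mu_3$. There are therefore the following planes, and in
the first two cases (D3) is checked by (\ref{polygon}).

\begin{itemize}
\item Four planes contain $e$ and the two vectors $\sqrt b\,e\pm\beta_k$. Condition (D3) reads
$2b+(2-2b)=2$.
\item Eight planes, one for each $k$ and each sign, contain $\delta_k$ and the three vectors
$\sqrt b\,e\pm\epsilon_l\beta_l$. Here $c=\sqrt b\,e\pm\frac{i}{\sqrt3}\beta_k$ and
$|\gamma|^2=2/3$. Condition (D3) reads $3(b+\frac13)=2+(3b-1)$.
\item The plane $U$ contains the four $\delta_k$, and (D3) holds by the formula for
$\sum A_{\delta_k}$.
\end{itemize}
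These distinct planes account for $4\cdot3+8\cdot6+6=66$ of the 78 pairs. The other twelve pairs
are $(e,\delta_k)$ and $(\delta_k,\sqrt b\,e\pm\beta_k)$, which are orthogonal. So
(\ref{thirteen}) is a Dunkl system.

A change of $b$ alters the arrangement by a linear map, so the arrangement may be identified by
putting $b=1$ in the vectors $\sqrt b\,e\pm\beta_k$. Take
\[
e=\frac{e_1-e_2}{\sqrt2}\,,\qquad f=\frac{e_1+e_2}{\sqrt2}\,,\qquad g=-ie_3\,.
\]
Then $e+\beta_0$, $e-\beta_0$, $\delta_0$ are proportional to $e_1,e_2,e_3$. For $k\geq1$ the
vectors $e+\beta_k$, $e-\beta_k$, $\delta_k$ are proportional to
\[
(1,\omega,\omega^{k+2})\,,\qquad(1,\omega^2,\omega^{k+1})\,,\qquad(1,1,\omega^k)\,.
\]
These are the normals to the twelve sides, and $e$ is normal to the polar $x=y$. Thus the
arrangement is $\He_{13}$.

\medskip

\noindent{\underline{The system on fifteen lines}}

\medskip

With $\zeta,\eta,\lambda$ running over $\mu_3$, the system is
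\begin{equation}
w_{\zeta,\eta}=(\zeta,\eta,\sqrt b)\,,\quad\sqrt{3b}\,e_1\,,\quad\sqrt{3b}\,e_2\,,\quad
\sqrt{6-3b}\,e_3\,,\quad\sqrt{b-1}\,(e_1-\lambda e_2)\,.
\label{fifteen}
\end{equation}
After a rescaling of the last coordinate its arrangement is $\He_{15}$. The sum of its operators
is $9+3b+3(b-1)$ on $e_1$ and $e_2$, and $9b+(6-3b)$ on $e_3$. So it is $(6+6b)\,\Id$. The planes
are as follows.

\begin{itemize}
\item Three planes contain $e_3$ and the three $w_{\zeta,\eta}$ with a fixed value of
$\zeta/\eta$. Condition (D3) reads $3b+(6-3b)=3\cdot2$.
\item Three planes contain $e_1$ and the three $w_{\zeta,\eta}$ with a fixed $\eta$, and three
more arise by exchanging the first two coordinates. Condition (D3) reads $3(1+b)=3+3b$.
\item Nine planes, indexed by $\rho,\lambda\in\mu_3$, contain $e_1-\lambda e_2$ and the two
vectors $w_{\rho\omega,\rho\lambda\omega^2}$ and $w_{\rho\omega^2,\rho\lambda\omega}$. These two
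vectors are $c\pm\gamma$, where
\[
c=\Big(-\frac\rho2,-\frac{\rho\lambda}2,\sqrt b\Big)\,,\qquad
\gamma=\frac{i\sqrt3}{2}\,\rho\,(1,-\lambda,0)\,.
\]
Condition (D3) reads $2(\frac12+b)=3+2(b-1)$.
\item One plane contains $e_1$, $e_2$ and the three $e_1-\lambda e_2$. On it $A_\Pi$ is the scalar
$3b+3(b-1)$.
\end{itemize}
These distinct planes account for $3\cdot6+6\cdot6+9\cdot3+10=91$ of the 105 pairs. The other
fourteen are orthogonal: five consist of $e_3$ and a vector of the last plane, and nine are
$(e_1-\lambda e_2,\,w_{\rho,\rho\lambda})$. So (\ref{fifteen}) is a Dunkl system.

The weights are read off from (\ref{thirteen}) and (\ref{fifteen}). Both arrangements are
irreducible, since no point lies on all but one of the lines. $\square$

\medskip

\begin{theorem}\label{new}
Neither $\He_{13}$ nor $\He_{15}$ has the intersection lattice of a complex reflection
arrangement, or of a restriction of one.
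\end{theorem}

\noindent{\bf Proof~} Both lattices are irreducible, so only irreducible groups need be
considered.

Suppose that one of the lattices were realized by real lines. The nine flexes would then be
non-collinear real points such that the line through any two contains a third. This contradicts
the Sylvester--Gallai theorem, and so the real groups are excluded.

The three-dimensional restrictions for $G(r,p,n)$ with $r\geq3$ are the arrangements $\A^k_3(r)$
[OT, \S6.4]. In these only the three coordinate points can lie on four or more lines, whereas
$\He(S)$ has at least nine such points.

For the nine non-real exceptional groups of rank at least three, the numbers of lines in the
three-dimensional restrictions are listed in the appendix. Neither 13 nor 15 occurs. $\square$

\medskip

Together with the last paragraph of section 2, these theorems give two families of polyhedral
K\"ahler metrics on $\mathbb{CP}^2$ whose singular lines do not come from a reflection group. The
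complements of $\He_{13}$ and $\He_{15}$ are $K(\pi,1)$ spaces.

\medskip

\noindent{\bf Example} For $b=2/3$ the metric on $\He_{13}$ has weight $5/18$ on eight lines,
$1/6$ on four lines and $1/9$ on the polar.

\medskip

\noindent{\bf Example} The first family joins two reflection arrangements. As $b\to1$ the polar
disappears, leaving $G_{25}$. As $b\to1/3$ the four $\delta_k$ disappear. To identify the limit,
take $e$ as before, $f=-i(e_1+e_2)/\sqrt2$ and $g=-e_3$. The nine remaining vectors of
(\ref{thirteen}) are then proportional to the $e_l-\zeta e_m$, and the $\delta_k$ to $e_3$ and
$(1,1,\omega^k)$. So $\He_{13}$ may also be described as the nine polars together with the four
sides through one flex.

\section{Subarrangements of the extended Hesse arrangement}

The choices of $S$ made above are forced by equation (\ref{second}).

\begin{prop}\label{hesse}
For non-empty $S$, the arrangement $\He(S)$ is a Dunkl arrangement if and only if $S$ is a point,
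a line or the whole of $F$.
\end{prop}

\noindent{\bf Proof~} These three cases are $\He_{13}$, $\He_{15}$ and $G_{26}$. Conversely, let
the side $\ell$ have weight $\frac14-z_\ell$, and let $M_j$ have weight $y_j>0$. Put $y_j=0$ for
$j\notin S$, and
\[
Y=\sum_jy_j\,,\qquad Y_\ell=\sum_{j\in\ell}y_j\,.
\]
A polar passes through four multiple points and four double points. So (\ref{second}) gives
$3y_j=\sum_{\ell\ni j}z_\ell$ for $j\in S$, and hence
\[
\sum_\ell Y_\ell z_\ell=3\sum_jy_j^2\,.
\]
Two flexes lie on exactly one side, and each flex lies on four. Hence
$\sum_\ell Y_\ell^2=Y^2+3\sum_jy_j^2$. On subtracting, one obtains
\begin{equation}
\sum_{{\rm triangles}~T}D_T=0\,,\qquad
D_T=\sum_{\ell\in T}Y_\ell(Y_\ell-z_\ell)-\frac{Y^2}4\,.
\label{sumD}
\end{equation}

Let $T=\{\ell_1,\ell_2,\ell_3\}$. By (H2), the vertex opposite to a side is a multiple point
exactly when that side meets $S$. So (\ref{second}) for the three sides takes one of three forms.

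\begin{itemize}
\item If $S\subset\ell_1$, then $2z_1+z_2+z_3=Y$ and $z_1+3z_2=z_1+3z_3=0$. Hence $z_1=3Y/4$ and
$D_T=0$.
\item If $S$ meets exactly $\ell_1$ and $\ell_2$, then $3z_1+z_2=Y_1$ and $z_1+3z_2=Y_2$. Hence
$z_k=Y_k/2-Y/8$ for $k=1,2$, and
\[
D_T=\frac12(Y_1^2+Y_2^2)-\frac{Y^2}8\geq\frac{Y^2}8>0\,.
\]
\item If $S$ meets all three sides, then $4z_k=Y_k$. Hence $D_T=\frac34\sum Y_k^2-\frac14Y^2\geq0$,
with equality only if each $Y_k=Y/3$.
\end{itemize}
By (\ref{sumD}) every $D_T$ vanishes, so the second case never occurs.

If the first case occurs for some triangle, then $S$ lies in a line. It cannot have exactly two
points, since the other triangles would then fall under the second case. So $S$ is a point or a
line. Otherwise $Y_\ell=Y/3$ for all twelve sides. Summing over the sides through any flex $j$
gives $4Y/3=Y+3y_j$. Thus $y_j>0$ for all $j$, and $S=F$. $\square$

\medskip

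There is a similar result with the roles of the sides and the polars exchanged.

\begin{prop}\label{dualhesse}
Let $R$ be a non-empty set of sides. The nine polars together with $R$ form a Dunkl arrangement if
and only if $R$ is contained in one triangle, or consists of the four sides through one flex, or
consists of all twelve sides.
\end{prop}

\noindent{\bf Proof~} These cases are $\A^k_3(3)$, $\He_{13}$ and $G_{26}$. Conversely, let
$\ell\in R$ have weight $x_\ell>0$, and let $M_j$ have weight $y_j$. Let $k_j$ be the number of
sides of $R$ through $j$, and $X_j$ their total weight. All twelve vertices are multiple points,
so (\ref{second}) gives
\[
3y_j+X_j=1\,,\qquad x_\ell+\sum_{j\in\ell}(y_j+\varepsilon_{j\ell})=1\quad(\ell\in R)\,.
\]
Here $\varepsilon_{j\ell}$ is $0$ if $k_j=1$, is the weight of the other side through $j$ if
$k_j=2$, and is $x_\ell$ if $k_j\geq3$. Eliminating $y_j$, multiplying by $3x_\ell$ and summing
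over $R$ gives
\[
\sum_jE_j=0\,,\qquad
E_j=\sum_{\ell\in R,\ \ell\ni j}(x_\ell^2+3x_\ell\varepsilon_{j\ell})-X_j^2\,.
\]
If $k_j\leq1$ then $E_j=0$. If $k_j=2$ then $E_j=4x_\ell x_{\ell'}>0$. If $k_j\geq3$ then
$E_j=4\sum x_\ell^2-X_j^2$, which is positive for $k_j=3$ and non-negative for $k_j=4$. Hence every
$k_j$ is $0$, $1$ or $4$.

If no $k_j$ equals 4, the sides in $R$ are parallel in $F$. If exactly one does, then $R$ consists
of the four sides through that flex, because a further side would create another flex with
$k_j\geq2$. If two do, then every flex off the side joining them has $k_j\geq2$, and so $k_j=4$.
In this case $R$ contains every side. $\square$

\section{Natural hyperplanes and regenerations}

Both families grow out of a reflection arrangement by the addition of lines of small weight. For
real $\vee$-systems such a process is called regeneration [SV], and the same word will be used
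here.

\medskip

\noindent{\bf Definition} Let $\A$ be the arrangement of a Dunkl system with weights $a$. A larger
arrangement $\B\supsetneq\A$ is a {\it regeneration} of the system if $a$, extended by zero, is a
limit of Dunkl weights of $\B$.

\medskip

The hyperplanes which may be added are detected by the multiplication (\ref{product}). The notion
required is Strachan's [S], of a submanifold along which the product of tangent vectors has no
normal component.

\medskip

\noindent{\bf Definition} A hyperplane $M\notin\A$ is {\it natural} if $u\circ v\in M$ for all
$u,v\in M$, at every point $x\in M$ where the product is defined.

\begin{lemma}\label{natural}
{\rm(i)} If $M=\nu^\perp$ is natural, then the hyperplanes of $\A$ which contain $\nu$ have total
weight at least $n-2$.

\noindent{\rm(ii)} Every hyperplane of a regeneration which is not in $\A$ is natural.
\end{lemma}

\noindent{\bf Proof~} Take $|\nu|=1$, and group the vectors $\alpha$ of the system by the planes
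$\Pi$ which they span with $\nu$. On $M$, the linear forms in one group are multiples
$\langle\,\cdot\,,\alpha\rangle=c_\alpha\varphi_\Pi$ of a single form, and different groups give
non-proportional forms. For $u,v,x\in M$,
\[
\langle u\circ v,\nu\rangle=\sum_\Pi\frac{\varphi_\Pi(u)\varphi_\Pi(v)}{\varphi_\Pi(x)}\,C_\Pi\,,
\qquad
\langle u,A_\Pi\nu\rangle=\varphi_\Pi(u)\,C_\Pi\,,
\]
where $C_\Pi=\sum_{\alpha\in\Pi}c_\alpha\langle\alpha,\nu\rangle$. The poles in the first sum are
distinct. So $M$ is natural if and only if every $C_\Pi$ vanishes, that is, if and only if $\nu$ is
an eigenvector of every $A_\Pi$.

(i) No $\alpha$ is proportional to $\nu$. So if a group consists of a single vector, this vector
is orthogonal to $\nu$. If it consists of two, they are orthogonal by (D2), and $A_\Pi$ has three
distinct eigenlines in $\Pi$. It is therefore scalar on $\Pi$. For larger groups the same holds by
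(D3). Hence
\[
1=\sum_\Pi\langle A_\Pi\nu,\nu\rangle=\sum a_\Pi\,,
\]
where the last sum is over the groups with at least two vectors. These groups thus have total
weight 2. The remaining vectors have total weight $n-2$, and are orthogonal to $\nu$.

(ii) By continuity the extended weights satisfy (\ref{first}) and $q=n$, both formed for $\B$.
Apply Lemma \ref{weights}(ii) to the vectors of the given system, completed by zeros. It shows that
$A_\Pi$ is scalar on every multiple plane of $\B$. For a new hyperplane $M$, equation
(\ref{first}) says that $\sum a_\Pi=1$, summed over the multiple planes of $\B$ containing $\nu$.
On the other hand (D1) gives
\[
1=\sum a_\Pi+\sum_{\beta\sim\nu}|\langle\nu,\beta\rangle|^2\,.
\]
So every $\beta\sim\nu$ is orthogonal to $\nu$, and $\nu$ is an eigenvector of every $A_\Pi$.
$\square$

\medskip

\begin{theorem}\label{classification}
Let $W$ be $G(r,p,n)$ with $r,n\geq3$, or one of the non-real exceptional groups of rank at least
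three. Give its mirrors any invariant weights. Up to linear equivalence, the regenerations are
exactly the following:
\begin{itemize}
\item for $G(r,r,n)$, the arrangements $\A^k_n(r)$ with $1\leq k\leq n$;
\item for $G(3,3,3)$, in addition, $\He_{13}$ and the arrangement of $G_{26}$;
\item for $G_{25}$, the arrangements $\He_{13}$, $\He_{15}$ and that of $G_{26}$.
\end{itemize}
In the other cases there is no natural hyperplane, and hence no regeneration.
\end{theorem}

\noindent{\bf Proof~} The listed arrangements are regenerations. To see this let $s\to0$ in
(\ref{cyclotomic}), let $b\to1/3$ or $b\to1$ in (\ref{thirteen}), let $b\to1$ in (\ref{fifteen}),
or let either invariant weight of $G_{26}$ tend to zero. For the converse, let $M=\nu^\perp$ be a
natural hyperplane.

\medskip

\noindent{\underline{The groups $G(r,p,n)$}}

\medskip

Let the hyperplanes $x_i=\zeta x_j$ have weight $\xi>0$, and let the coordinate hyperplanes have
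weight $\theta\geq0$. Thus $\theta=0$ exactly when $p=r$. The trace of (D1) gives
\[
\theta+\frac{r(n-1)}2\,\xi=1\,.
\]
Suppose that $\nu$ has $k$ non-zero coordinates. It lies on $n-k$ coordinate hyperplanes, on
$r\binom{n-k}2$ mirrors involving two of its zero coordinates, and on at most $\binom k2$ further
mirrors. So Lemma \ref{natural}(i) gives
\[
n-2\leq(n-k)\Big(1-\frac{rk\xi}2\Big)+\binom k2\xi\,,
\]
or equivalently
\[
k-2\leq\frac{k\xi}2\,\big(k-1-r(n-k)\big)\,.
\]
If $k=1$ then $M$ is a coordinate hyperplane, and it is new only when $p=r$. If $k=2$ the right
side is negative, which is impossible. If $k\geq3$ then
\[
\frac{k\xi}2\,\big(k-1-r(n-k)\big)\leq\frac{k(k-1)}{r(n-1)}\leq\frac k3\leq k-2\,,
\]
and equality must hold throughout. This forces $k=n=r=3$ and $\theta=0$, and $\nu$ must lie on
three mirrors. Then $M$ is a side of the Hesse arrangement.

So for $W\neq G(3,3,3)$ only coordinate hyperplanes may be added. For $W=G(3,3,3)$ only sides may
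be added, and Proposition \ref{dualhesse} applies.

\medskip

\noindent{\underline{The exceptional groups}}

\medskip

For $G_{26}$, let the sides have weight $\xi>0$ and the polars weight $\theta>0$, so that
$4\xi+3\theta=1$. By (H1)--(H3), the lines through a point have total weight at most $4\xi$,
$2\xi+3\theta$ or $\xi+\theta$. All three are less than 1, so Lemma \ref{natural}(i) leaves no
natural hyperplane.

In each of the other groups the $N$ mirrors form a single orbit, and have weight $n/N$. So $\nu$
must lie on at least $N(n-2)/n$ of them. By the table in the appendix this happens only for
$G_{25}$, with $\nu$ a flex. Then $M$ is a harmonic polar, and Proposition \ref{hesse} applies.
$\square$

\section{A non-free oriented $\vee$-system}

Feigin and Veselov conjectured that the arrangement of a $\vee$-system is free [FV2]. The two new
Dunkl arrangements are free as well. Indeed the Hesse arrangement is free with exponents
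$(1,4,7)$, and each added polar meets the earlier lines in eight points. So the addition theorem
[OT] gives exponents $(1,5,7)$ for $\He_{13}$ and $(1,7,7)$ for $\He_{15}$.

Alkadhem and Feigin [AF] have removed the metric from the theory. An {\it oriented $\vee$-system}
is a finite set of non-proportional covectors $\ell$, each with a non-zero vector $v_\ell$, such
that
\[
u\circ u'=\sum_\ell\frac{\ell(u)\,\ell(u')}{\ell(x)}\,v_\ell
\]
is associative. If $\sum\ell\otimes v_\ell=c\,\Id$ with $c\neq0$, then $x/c$ is an identity for
this product. A non-free example with $c=0$ is given in [FV2]. The second family shows that the
presence of an identity does not restore freeness.

\begin{prop}
With $\zeta,\eta,\lambda\in\mu_3$, the thirteen pairs $(\ell,v_\ell)$
\[
\big(\zeta x+\eta y+z,\ (\bar\zeta,\bar\eta,0)\big)\,,\qquad
\big(x-\lambda y,\ (-1,\bar\lambda,0)\big)\,,\qquad
\big(z,\ (0,0,6)\big)
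\]
form an oriented $\vee$-system with $c=6$. Its arrangement is not free.
\end{prop}

\noindent{\bf Proof~} Write the product (\ref{product}) for the vectors (\ref{fifteen}) in the
coordinates $x=x_1$, $y=x_2$, $z=\sqrt b\,x_3$. It is then given by the pairs
\[
\big(\zeta x+\eta y+z,\ (\bar\zeta,\bar\eta,b)\big)\,,\qquad
\big(x-\lambda y,\ (b-1)(1,-\bar\lambda,0)\big)\,,
\]
\[
\big(x,\ (3b,0,0)\big)\,,\qquad\big(y,\ (0,3b,0)\big)\,,\qquad\big(z,\ (0,0,6-3b)\big)\,.
\]
Associativity, and the relation $\sum\ell\otimes v_\ell=(6+6b)\,\Id$, are polynomial conditions on
$b$. They hold for $1<b<2$, and hence for $b=0$. This is the stated system.

Its arrangement is $\He_{15}$ with the lines $x=0$ and $y=0$ removed. By the list of planes in the
proof of Theorem \ref{families}, it has 3 quadruple points, $6+9+1=16$ triple points and 12 double
points. So its second Betti number is $9+32+12=53$, and its Poincar\'e polynomial is
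\[
(1+t)(1+12t+41t^2)\,.
\]
The quadratic factor has no real root. By Terao's factorization theorem [OT] the arrangement is
not free. $\square$

\medskip

This system is not an ordinary $\vee$-system, since twelve of its vectors lie in a plane while no
twelve of its covectors do. It is therefore not a counterexample to the conjecture of [FV2].

\section{Conclusion}

A classification of Dunkl systems cannot consist of the reflection arrangements and their
restrictions alone. Theorem \ref{classification} finds every system adjacent to a non-real
reflection group with invariant weights. It says nothing about systems which are not adjacent to
one, and the full classification has not been obtained here. The following questions remain.

\begin{itemize}
\item Is every irreducible Dunkl arrangement of rank at least three either a restriction of a
reflection arrangement or a regeneration of one?
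\item Is there an irreducible Dunkl arrangement of rank at least four which is not a restriction?
By Theorem \ref{classification} it cannot be a regeneration of a non-real reflection group with
invariant weights.
\item Is every Dunkl arrangement free? Section 6 shows that a proof must use more than
associativity and the existence of an identity.
\end{itemize}

\appendix

\section*{Appendix}

The data used in Theorems \ref{new} and \ref{classification} are standard, and are taken from
[OT, Appendix C]. The table lists the non-real exceptional groups of rank $n\geq3$. Here $N$ is
the number of mirrors, and $m$ is the largest number of mirrors containing a non-zero vector. The
last column gives the numbers of lines in the restrictions to three-dimensional intersections of
mirrors, including the arrangement itself when $n=3$.

\begin{center}
\begin{tabular}{c|c|c|c|c|l}
Group & $n$ & $N$ & $m$ & $N(n-2)/n$ & Lines \\
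\hline
$G_{24}$ & 3 & 21 & 4 & 7 & 21 \\
$G_{25}$ & 3 & 12 & 4 & 4 & 12 \\
$G_{26}$ & 3 & 21 & 5 & 7 & 21 \\
$G_{27}$ & 3 & 45 & 5 & 15 & 45 \\
$G_{29}$ & 4 & 40 & 12 & 20 & 21 \\
$G_{31}$ & 4 & 60 & 15 & 30 & 31 \\
$G_{32}$ & 4 & 40 & 12 & 20 & 21 \\
$G_{33}$ & 5 & 45 & 18 & 27 & 14, 17 \\
$G_{34}$ & 6 & 126 & 45 & 84 & 21, 25, 30, 33
\end{tabular}
\end{center}

\section*{Bibliography}

\begin{itemize}

\item[{[AD]}] Artebani, M. and Dolgachev, I., {\sl The Hesse pencil of plane cubic curves},
Enseign. Math. {\bf 55} (2009) 235--273.

\item[{[AF]}] Alkadhem, M. and Feigin, M., {\sl Oriented V-systems}, arXiv:2611.08326.

\item[{[BHH]}] Barthel, G., Hirzebruch, F. and H\"ofer, T., {\sl Geradenkonfigurationen und
Algebraische Fl\"achen}, Vieweg (1987).

\item[{[BP1]}] de Borbon, M. and Panov, D., {\sl A Miyaoka--Yau inequality for hyperplane
arrangements in $\mathbb{CP}^n$}, arXiv:2411.09573.

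\item[{[BP2]}] de Borbon, M. and Panov, D., {\sl The Hirzebruch quadratic form of a hyperplane
arrangement and flat logarithmic connections}, arXiv:2601.15430.

\item[{[BPV]}] de Borbon, M., Panov, D. and Veselov, A.P., {\sl Euclidean $\vee$-systems and real
PK arrangements}, arXiv:2607.04859.

\item[{[CHL]}] Couwenberg, W., Heckman, G. and Looijenga, E., {\sl Geometric structures on the
complement of a projective arrangement}, Publ. Math. IH\'ES {\bf 101} (2005) 69--161.

\item[{[FV1]}] Feigin, M.V. and Veselov, A.P., {\sl On the geometry of $\vee$-systems}, Amer.
Math. Soc. Transl. Ser. 2 {\bf 224} (2008) 111--123.

\item[{[FV2]}] Feigin, M.V. and Veselov, A.P., {\sl $\vee$-systems, holonomy Lie algebras, and
logarithmic vector fields}, Int. Math. Res. Not. (2018) 2070--2098.

\item[{[Hi]}] Hirzebruch, F., {\sl Algebraic surfaces with extreme Chern numbers}, Russian Math.
Surveys {\bf 40:4} (1985) 135--145.

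\item[{[OT]}] Orlik, P. and Terao, H., {\sl Arrangements of Hyperplanes}, Springer (1992).

\item[{[P1]}] Panov, D., {\sl Polyhedral K\"ahler manifolds}, Geom. Topol. {\bf 13} (2009)
2205--2252.

\item[{[P2]}] Panov, D., {\sl A bound on the size of PK line arrangements in $\mathbb{RP}^2$},
arXiv:2612.28621.

\item[{[PP]}] Panov, D. and Petrunin, A., {\sl Ramification conjecture and Hirzebruch's property
of line arrangements}, Compositio Math. {\bf 152} (2016) 2443--2460.

\item[{[S]}] Strachan, I.A.B., {\sl Frobenius submanifolds}, J. Geom. Phys. {\bf 38} (2001)
285--307.

\item[{[SV]}] Schreiber, V. and Veselov, A.P., {\sl On deformation and classification of
$\vee$-systems}, J. Nonlinear Math. Phys. {\bf 21} (2014) 543--583.

\end{itemize}

\end{document}
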